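\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{1\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pmix}{\hat p_{\mathrm{MIX}}}
\newcommand{\pcl}{\hat p_{T,\mathrm{CL}}}
\newcommand{\piid}{\pi_n^{\mathrm{IID}}}
\newcommand{\psub}{\pi_n^{\mathrm{SUB}}}

\title{A short proof of the exact minimax theorem for\\
predictive densities in sparse Gaussian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee and Johnstone (2015) found the first order minimax Kullback--Leibler
risk for predicting a Gaussian vector with a sparse mean, together with a least
favorable prior and a minimax estimator. We give a short, self-contained proof
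of all three statements. The lower bound comes from one application of the
nonnegativity of relative entropy, and covers bounded and growing sparsity
together. The upper bound is attained by a mixture of two normal densities in
each coordinate, and the inequality that shows this also handles the original
cluster estimator. Nothing from the theory of point estimation is used, and the
bounds on the minimax risk are explicit for finite dimension.
\end{abstract}

\section{Introduction}

A predictive density is a forecast, made from past data, of the whole
distribution of a future observation. For Gaussian data with a sparse mean,
\citet{MJ15}, hereafter MJ, determined the best possible worst-case risk of such
a forecast, including its constant.

Their proof passes through the theory of sparse point estimation. This paper
proves their main theorem directly, from elementary properties of the
logarithmic loss.

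\subsection{Main results}

We first set out the theorem; earlier work is discussed in
Section~\ref{sec:background}. Given $\theta\in\RR^n$, the past and future
observations
\[
X\sim N_n(\theta,I),\qquad Y\sim N_n(\theta,rI)
\]
are independent, and $r>0$ is known. A general past variance reduces to this
case by rescaling. Write $\phi(\cdot|\mu,v)$ for the $N(\mu,vI)$ density in any
dimension, and $Z$ for a standard normal variable. An estimator $\hat p(y|x)$ of
the density of $Y$ has loss and risk
\[
L(\theta,\hat p(\cdot|x))=\int\phi(y|\theta,r)
 \log\frac{\phi(y|\theta,r)}{\hat p(y|x)}\,dy,
\qquad
\rho(\theta,\hat p)=E_\theta L(\theta,\hat p(\cdot|X)).
\]
For a prior $\pi$, put $B(\pi,\hat p)=\int\rho(\theta,\hat p)\,\pi(d\theta)$ and
$B(\pi)=\inf_{\hat p}B(\pi,\hat p)$, and let
$\hat p_\pi(y|x)=\int\phi(y|\theta,r)\,\pi(d\theta|x)$ be the Bayes predictive
density. For an integer $s\ge1$, let $\Theta_n[s]$ consist of the vectors with
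at most $s$ nonzero coordinates. The minimax risk over all estimators is
\[
R_N(\Theta_n[s])=\inf_{\hat p}\sup_{\theta\in\Theta_n[s]}\rho(\theta,\hat p).
\]
In asymptotic statements $r\in(0,\infty)$ is fixed, implied constants may depend
on $r$, and $\sim$ means that the ratio tends to one.

\begin{main}\label{th:A}
If $s_n/n\to0$, then
\[
R_N(\Theta_n[s_n])\sim\frac{1}{1+r}\,s_n\log(n/s_n).
\]
\end{main}

Put $\eta=s_n/n$, which we always take to lie in $(0,1/2)$, and
\[
v_w=\frac{r}{1+r},\qquad
\lambda_e=\sqrt{2\log\frac{1-\eta}{\eta}},\qquad
\lambda_f=\sqrt{v_w}\,\lambda_e .
\]
The risk per nonzero coordinate will turn out to be
\begin{equation}\label{eq:Delta}
\Delta:=\frac{\lambda_f^2}{2r}=\frac{\lambda_e^2-\lambda_f^2}{2}
=\frac1{1+r}\log\frac{1-\eta}{\eta}.
\end{equation}
Let $\piid$ be the $n$-fold product of the two-point prior
$\pi[\eta,\lambda_f]=(1-\eta)\delta_0+\eta\delta_{\lambda_f}$. Let $\psub$ be
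the prior that sets $\theta_i=\lambda_f$ on a uniformly chosen set of $s_n$
coordinates and $\theta_i=0$ elsewhere.

\begin{main}\label{th:B}
If $s_n/n\to0$, then $B(\piid)\sim B(\psub)\sim R_N(\Theta_n[s_n])$.
\end{main}

MJ state this for $\piid$, under the further hypothesis $s_n\to\infty$. We add
$\psub$ because it is supported on $\Theta_n[s_n]$, so that no concentration
argument is needed.

The last part concerns a particular estimator. For $\eta$ so small that
$\lambda_f>1$, put
\begin{equation}\label{eq:atoms}
a=\sqrt{2\log\lambda_f},\qquad
\mu_1=\sqrt{v_w}\Bigl(\sqrt{\lambda_e^2+a^2}-a\Bigr),\qquad
\mu_k=(1+2r)^{k-1}\mu_1,
\end{equation}
and $K=\max\{k:\mu_k\le\lambda_e+a\}$. The univariate cluster prior and
threshold rule of MJ are
\[
\pi_{\mathrm{CL}}=(1-\eta)\delta_0
 +\frac{\eta}{2K}\sum_{k=1}^K(\delta_{\mu_k}+\delta_{-\mu_k}),
\qquad
\pcl(y|x)=
\begin{cases}
\hat p_{\pi_{\mathrm{CL}}}(y|x),&|x|\le\lambda_e,\\
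\phi(y|x,1+r),&|x|>\lambda_e.
\end{cases}
\]
We use the same symbol for a univariate rule $\hat p$ and for the product rule
$\prod_i\hat p(y_i|x_i)$.

\begin{main}\label{th:C}
If $s_n/n\to0$, then
$\sup_{\theta\in\Theta_n[s_n]}\rho(\theta,\pcl)\sim R_N(\Theta_n[s_n])$.
\end{main}

\subsection{Background and previous work}\label{sec:background}

The comparison of predictive densities by Kullback--Leibler risk goes back to
\citet{Ait75}. Its links with point estimation of a normal mean were developed
by \citet{Kom01}, \citet{GLX06} and \citet{BGX08}.

\emph{Lower bounds.} MJ use an identity of \citet{BGX08} to write predictive
risk as an integral of quadratic risks over a range of noise levels. They then
show that a Bayes point estimator overlooks a spike slightly lower than
$\lambda_f$, uniformly over that range. To include bounded $s_n$ they argue
again, with a prior on independent blocks and a single-spike risk bound proved
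in their supplement. \citet{MJ22} treat an i.i.d.\ prior by a direct risk
decomposition and, in the arXiv version, refer back to the block argument for
bounded $s_n$.

Lemma~\ref{lem:lower} replaces all of these steps. The ideas behind it are
standard in information theory. Bayes risk under logarithmic loss is a
conditional mutual information [see, e.g., \citet{XR20}], and any decoder gives
a lower bound on mutual information, as in Fano's inequality and \citet{BA03}.
Deriving an impossibility result from a recovery result is also the strategy of
\citet{NZ21}, in a different problem.

\emph{Upper bounds.} MJ bound the risk of $\pcl$ by a family of quadratics in
$\theta$, one for each atom. Exactly minimax Bayes rules were later obtained
from bi-grid priors \citep{MJ22}, periodic cluster priors \citep{GM19} and the
horseshoe prior \citep{ZR26}. \citet{Roc23} obtained the minimax rate for a
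spike with a Laplace slab. These later proofs express the risk through two
expected log marginal likelihoods, which are then estimated for the prior at
hand.

From MJ we keep the reduction to one coordinate, the device of retaining one
term of a mixture, and, for $\pcl$, the bounds on the posterior mass at zero and
the risk at zero. \citet{Roc23} stresses that a spike-and-slab predictive
density is a two-term mixture, and both she and \citet{ZR26} split their
calculations near $|x|=\lambda_f$. What we add is the explicit rule
\eqref{eq:mix} below and Lemma~\ref{lem:cost}, by which the one-term bound need
only be checked at $\theta=x$. This removes all case analysis in $\theta$.

\subsection{Further results}

\emph{A two-term estimator.} Theorems~\ref{th:A} and~\ref{th:B} do not need the
cluster prior. We prove them with
\begin{equation}\label{eq:mix}
\pmix(y|x)=\frac{\phi(y|0,r)+w(x)\,\phi(y|x,r)}{1+w(x)},
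\qquad w(x)=e^{-\Delta}\,1\{|x|>\lambda_f\}.
\end{equation}
The proof gives explicit bounds.

\begin{proposition}\label{prop:finite}
For all $r>0$ and all integers $1\le s<n/2$, with $\eta=s/n$,
\[
\Delta-\frac{\lambda_e}{2}-2\ \le\ \frac{R_N(\Theta_n[s])}{s}\ \le\
1+\Bigl(\sqrt{\Delta+1}+\frac1{\sqrt{2r}}\Bigr)^2 .
\]
\end{proposition}

Thus the error in Theorem~\ref{th:A} is $O(s_n\sqrt{\log(n/s_n)})$.

\medskip
\emph{Univariate prediction problem.} Take $n=1$ and let $\eta$ be a free
parameter. Let $\mathfrak m(\eta)$ be the class of priors with
$\pi(\theta\ne0)\le\eta$, and put
$\beta(\eta,r)=\inf_{\hat p}\sup_{\pi\in\mathfrak m(\eta)}B(\pi,\hat p)$. The
same lemmas give Theorem~2 of MJ.

\begin{theorem}\label{th:uni}
As $\eta\to0$, each of $\beta(\eta,r)$, $B(\pi[\eta,\lambda_f])$ and
$\sup_{\pi\in\mathfrak m(\eta)}B(\pi,\pcl)$ is asymptotic to
$\eta\lambda_f^2/(2r)$.
\end{theorem}

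\subsection{Organization of the paper}

Section~\ref{sec:overview} reduces upper bounds to one dimension and interprets
$\Delta$. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper
bounds, and Section~\ref{sec:multi} combines them. A reader interested only in
Theorems~\ref{th:A} and~\ref{th:B} may skip Section~\ref{sec:cluster}.
Section~\ref{sec:discussion} gives an application that the main proof does not
use.

\section{Proof overview and interpretation}\label{sec:overview}

\subsection{From univariate to multivariate rules}

For a univariate rule $\hat p$, put
\[
U(\hat p)=(1-\eta)\rho(0,\hat p)+\eta\sup_{\theta\in\RR}\rho(\theta,\hat p).
\]
Clearly $B(\pi,\hat p)\le U(\hat p)$ for every $\pi\in\mathfrak m(\eta)$. The
risk of a product rule is the sum of its coordinate risks, so with $\eta=s/n$,
\begin{equation}\label{eq:product}
\sup_{\theta\in\Theta_n[s]}\rho(\theta,\hat p)\le nU(\hat p),
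\qquad B(\piid)\le nU(\hat p).
\end{equation}
The upper bounds therefore reduce to showing $U(\hat p)\le\eta\Delta(1+o(1))$.

\subsection{Interpretation of the constant}

The following remarks are motivation only. Locating one nonzero coordinate takes
about $\lambda_e^2/2$ nats of information. For a spike of height $\lambda_f$,
the pair $(X,Y)$ supplies nearly all of this, while $X$ alone supplies at most
$\lambda_f^2/2$. The difference, $\Delta$, is information in $Y$ that no
forecast based on $X$ can anticipate.

In the other direction, if $|x|\le\lambda_f$, forecasting with mean zero loses
at most about $\lambda_f^2/(2r)=\Delta$. If $|x|>\lambda_f$, giving weight
$e^{-\Delta}$ to a normal density centered at $x$ again holds the loss to about
$\Delta$. A null coordinate pays $e^{-\Delta}$ for this, with probability at
most $e^{-\lambda_f^2/2}$. The product is $e^{-\lambda_e^2/2}\approx\eta$, which
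is negligible beside $\eta\Delta$.

\section{Lower bound proof}\label{sec:lower}

Let $H(\pi)=-\sum_\theta\pi(\theta)\log\pi(\theta)$ be the entropy of a discrete
prior.

\begin{lemma}\label{lem:lower}
Let $n\ge1$ and $0<\eta<1/2$. If a prior $\pi$ on $\{0,\lambda_f\}^n$ has all
its coordinate marginals equal to $\pi[\eta,\lambda_f]$, and
$H(\pi)\ge n\eta\log\eta^{-1}$, then
\[
B(\pi)\ge n\eta\,(\Delta-\lambda_e/2-2).
\]
\end{lemma}

\begin{proof}
Put $t_i=\lambda_f(x_i+y_i/r)-\lambda_e^2$, and define a probability mass
function on $\{0,\lambda_f\}^n$ by
\[
q(\theta|x,y)=\prod_{i:\,\theta_i=0}\frac1{1+e^{t_i}}
 \prod_{i:\,\theta_i=\lambda_f}\frac1{1+e^{-t_i}} .
\]
(It would be the posterior if the coordinates of $\theta$ were independent.) Let
$\hat p$ be any estimator with $B(\pi,\hat p)<\infty$. Both
\[
P=\pi(\theta)\,\phi(x|\theta,1)\,\phi(y|\theta,r)
\quad\text{and}\quad
Q=\phi(x|0,1)\,\hat p(y|x)\,q(\theta|x,y)
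\]
are probability densities in $(\theta,x,y)$. Relative entropy is nonnegative,
so, with expectations under $P$,
\begin{equation}\label{eq:gibbs}
0\le E\log\frac PQ
=-H(\pi)+\tfrac12E\|\theta\|^2+B(\pi,\hat p)+E\log\frac1{q(\theta|X,Y)} .
\end{equation}
Since $H(\pi)\ge n\eta\lambda_e^2/2$ and $E\|\theta\|^2=n\eta\lambda_f^2$, the
first two terms on the right sum to at most $-n\eta\Delta$.

For the last term, let $T_i$ be $t_i$ evaluated at $(X,Y)$, and note that
$\lambda_f^2(1+1/r)=\lambda_e^2$. Given $\theta_i=0$, the law of $T_i$ is
$N(-\lambda_e^2,\lambda_e^2)$, so
\[
E[\log(1+e^{T_i})\mid\theta_i=0]\le E[e^{T_i}\mid\theta_i=0]
=e^{-\lambda_e^2/2}=\frac\eta{1-\eta}.
\]
Given $\theta_i=\lambda_f$, its law is $N(0,\lambda_e^2)$, so
\[
E[\log(1+e^{-T_i})\mid\theta_i=\lambda_f]\le\log2+\lambda_eEZ_+
\le1+\lambda_e/2 .
\]
Weight these bounds by $1-\eta$ and $\eta$ and sum over $i$. The last term of
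\eqref{eq:gibbs} is then at most $n\eta(2+\lambda_e/2)$, and the lemma follows.
\end{proof}

\section{Univariate upper bound proofs}\label{sec:upper}

Throughout this section $x$, $y$ and $\theta$ are real. Call $(c,\mu)$, with
$0<c\le1$, a \emph{component} of $\hat p$ at $x$ if
$\hat p(y|x)\ge c\,\phi(y|\mu,r)$ for all $y$. The definition of the loss then
gives
\begin{equation}\label{eq:one}
L(\theta,\hat p(\cdot|x))\le\log\frac1c+\frac{(\theta-\mu)^2}{2r}
\qquad\text{for all }\theta .
\end{equation}
The \emph{cost} of the component is the right side at $\theta=x$, namely
$\log(1/c)+(x-\mu)^2/(2r)$.

The next lemma is a predictive version of the familiar fact that a point
estimator which stays within $\lambda$ of $x$ has quadratic risk at most
$(\lambda+1)^2$.

\begin{lemma}\label{lem:cost}
If $\hat p$ has a component of cost at most $M$ at every $x$, then
\[
\sup_\theta\rho(\theta,\hat p)\le\Bigl(\sqrt M+\frac1{\sqrt{2r}}\Bigr)^2 .
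\]
\end{lemma}

\begin{proof}
Such a component has $|x-\mu|\le\sqrt{2rM}$. Put $z=x-\theta$ and expand
$(\theta-\mu)^2=((x-\mu)-z)^2$ in \eqref{eq:one} to get
\[
L(\theta,\hat p(\cdot|x))\le M+\sqrt{2M/r}\,|z|+z^2/(2r).
\]
Now take expectations, using $E|Z|\le1$ and $EZ^2=1$.
\end{proof}

\subsection{The two-term rule}

\begin{lemma}\label{lem:mix}
For $0<\eta<1/2$, we have
$U(\pmix)\le\eta\bigl[1+(\sqrt{\Delta+1}+1/\sqrt{2r})^2\bigr]$.
\end{lemma}

\begin{proof}
\emph{Risk at zero.} Apply \eqref{eq:one} to the component $(1/(1+w(x)),0)$, and
use the Gaussian tail bound $\Pr(|Z|>t)\le e^{-t^2/2}$:
\[
\rho(0,\pmix)\le E\,w(Z)\le e^{-\Delta-\lambda_f^2/2}
=e^{-\lambda_e^2/2}=\frac\eta{1-\eta}.
\]

\emph{Maximum risk.} If $|x|\le\lambda_f$, the component $(1,0)$ costs
$x^2/(2r)\le\Delta$. If $|x|>\lambda_f$, the component $(1/(1+e^\Delta),x)$
costs $\log(1+e^\Delta)\le\Delta+1$. Apply Lemma~\ref{lem:cost} with
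$M=\Delta+1$.
\end{proof}

\subsection{The cluster rule}\label{sec:cluster}

\begin{lemma}\label{lem:cluster}
As $\eta\to0$, we have $U(\pcl)\le\eta\Delta(1+o(1))$.
\end{lemma}

\begin{proof}
By \eqref{eq:atoms}, $\lambda_f-a\le\mu_1\le\lambda_f$ with $a=o(\lambda_f)$.
Hence $K=O(1)$, and
\[
M:=\log(4K)+\tfrac12(\lambda_e^2-\mu_1^2)
\]
satisfies $M\ge\Delta+\log2$ and $M\sim\Delta$.

We first list the components. Above the threshold, $(\sqrt{v_w},x)$ is one,
because $\phi(y|x,1+r)\ge\sqrt{v_w}\,\phi(y|x,r)$. Below it, each atom of
$\pi_{\mathrm{CL}}$ gives a component with its posterior probability as weight.
The posterior odds of a nonzero atom $\mu$ against $0$ are
\[
\Lambda_\mu(x)=\frac1{2K}\exp\bigl\{\mu x-\tfrac12\mu^2-\tfrac12\lambda_e^2\bigr\},
\]
and the atom $0$ has weight $1/(1+\sum_\mu\Lambda_\mu(x))$.

\emph{Risk at zero.} Apply \eqref{eq:one} to the atom $0$ below the threshold
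and to $(\sqrt{v_w},x)$ above it:
\[
\rho(0,\pcl)\le\sum_\mu E\Lambda_\mu(Z)
 +E\Bigl[\tfrac12\log v_w^{-1}+\frac{Z^2}{2r};\ |Z|>\lambda_e\Bigr].
\]
The sum equals $e^{-\lambda_e^2/2}$, and the Gaussian tail term is
$O(\lambda_ee^{-\lambda_e^2/2})$. So the risk at zero is
$O(\eta\lambda_e)=o(\eta\Delta)$.

\emph{Maximum risk.} By Lemma~\ref{lem:cost} and symmetry, it is enough to find
a component of cost at most $M$ at each $x\ge0$. For $x>\lambda_e$, the
component $(\sqrt{v_w},x)$ costs $\frac12\log v_w^{-1}$, which is less than $M$
for small $\eta$.

For $x\le\lambda_e$ we have $\mu x-\mu^2/2\le x^2/2\le\lambda_e^2/2$, so that
$\sum_\mu\Lambda_\mu(x)\le1$. Thus $(1/2,0)$ and all the pairs
$(\Lambda_\mu(x)/2,\mu)$ are components. If $x\le\mu_1$, the first of these
costs at most $\log2+\Delta\le M$. Otherwise, since $(1+2r)\mu_K>\lambda_e$,
some atom $\mu\ge\mu_1$ has $0\le x-\mu\le2r\mu$. Then
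$(x-\mu)^2/(2r)\le\mu(x-\mu)$, and its component costs at most
\[
\log(4K)+\tfrac12\lambda_e^2+\tfrac12\mu^2-\mu x+\mu(x-\mu)
=\log(4K)+\tfrac12(\lambda_e^2-\mu^2)\le M. \qedhere
\]
\end{proof}

\section{Theorem 1: Multivariate minimax risk}\label{sec:multi}

\begin{proof}[Proof of Theorems~\ref{th:A}--\ref{th:C} and
Proposition~\ref{prop:finite}]
Write $s=s_n=n\eta$. Both $\psub$ and $\piid$ have marginals
$\pi[\eta,\lambda_f]$, and
\[
H(\psub)=\log\binom ns\ge s\log\frac ns,\qquad
H(\piid)=nH(\pi[\eta,\lambda_f])\ge s\log\frac ns .
\]
So Lemma~\ref{lem:lower} applies to both. Together with \eqref{eq:product} it
gives, for every univariate rule $\hat p$,
\begin{align}
s(\Delta-\lambda_e/2-2)&\le B(\psub)\le R_N(\Theta_n[s])
 \le\sup_{\Theta_n[s]}\rho(\theta,\hat p)\le nU(\hat p),\label{eq:chain}\\
s(\Delta-\lambda_e/2-2)&\le B(\piid)\le nU(\hat p).\notag
\end{align}
Taking $\hat p=\pmix$ and using Lemma~\ref{lem:mix} proves
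Proposition~\ref{prop:finite}. As $\eta\to0$, we have $\Delta\to\infty$ and
$\lambda_e=o(\Delta)$. Every term of the two chains is therefore asymptotic to
$s\Delta\sim(1+r)^{-1}s\log(n/s)$, which proves Theorems~\ref{th:A}
and~\ref{th:B}. Taking $\hat p=\pcl$ in \eqref{eq:chain} and using
Lemma~\ref{lem:cluster} proves Theorem~\ref{th:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uni}]
By Lemma~\ref{lem:lower} with $n=1$,
\[
\eta(\Delta-\lambda_e/2-2)\le B(\pi[\eta,\lambda_f])\le\beta(\eta,r)
\le\sup_{\pi\in\mathfrak m(\eta)}B(\pi,\pcl)\le U(\pcl).
\]
Now apply Lemma~\ref{lem:cluster}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\emph{Smooth Bayes rules.} Like $\pcl$, the rule $\pmix$ is discontinuous in
$x$. MJ asked for a minimax Bayes rule, and the papers cited in
Section~\ref{sec:background} supply several. Lemma~\ref{lem:cost} shows that
ordinary spike-and-slab priors also work, including those with a Laplace or
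Cauchy slab. For a Laplace slab, the bound of \citet{Roc23} has leading constant
$5/(1+r)$.

\begin{proposition}
Let $g$ be a fixed positive probability density on $\RR$ whose logarithm is
Lipschitz, and let $\pi=(1-\eta)\delta_0+\eta\,g(\theta)\,d\theta$ with
$\eta=s_n/n\to0$. Then
$\sup_{\Theta_n[s_n]}\rho(\theta,\hat p_\pi)\sim R_N(\Theta_n[s_n])$.
\end{proposition}

\begin{proof}
Let $b$ be the Lipschitz constant. Put
$u(x)=e^{-\lambda_e^2/2}g(x)/\phi(x|0,1)$ and $h_x=g(x+Z)/g(x)$, so that
$|\log h_x|\le b|Z|$. Bayes' formula reads
\[
\hat p_\pi(y|x)
=\frac{\phi(y|0,r)+u(x)\,E[h_x\,\phi(y|x+Z,r)]}{1+u(x)\,Eh_x}.
\]
By \eqref{eq:one}, the component centered at $0$ gives
\[
\rho(0,\hat p_\pi)\le\int u(x)\,Eh_x\,\phi(x|0,1)\,dx
=e^{-\lambda_e^2/2}\int Eg(x+Z)\,dx=\frac{\eta}{1-\eta}.
\]
Next, $Eh_x\le C:=Ee^{b|Z|}$. Jensen's inequality gives
$E[h_x\phi(y|x+Z,r)]\ge c\,\phi(y|x,r)$ with $c=e^{-b-1/(2r)}$. Hence, writing
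$u=u(x)$, both $(1/(1+Cu),0)$ and $(cu/(1+Cu),x)$ are components. Also
\[
\bigl|\log u(x)-\tfrac12(x^2-\lambda_e^2)\bigr|\le b|x|+O(1).
\]
Let $\eta$ be small. If $|x|\le\lambda_f$, then $u\le1$ and the first component
costs at most $\Delta+O(1)$. If $|x|>\lambda_f$, then
$\log u\ge-\Delta-O(\lambda_f)$, because $t^2/2-bt$ increases for $t\ge b$. The
second component then costs $\log(C/c+1/(cu))\le\Delta+O(\lambda_f)$.
Lemma~\ref{lem:cost} yields $U(\hat p_\pi)\le\eta\Delta(1+o(1))$, and
\eqref{eq:chain} finishes the proof.
\end{proof}

\emph{Scope.} As in MJ, all the estimators here use the value of $s_n$. We have
not revisited MJ's separate results on the restricted classes of linear and
Gaussian density estimates.

\begin{thebibliography}{99}

\bibitem[Aitchison(1975)]{Ait75}
Aitchison, J. (1975). Goodness of prediction fit.
\emph{Biometrika} \textbf{62} 547--554.

\bibitem[Barber and Agakov(2003)]{BA03}
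Barber, D. and Agakov, F. (2003). The IM algorithm: A variational approach to
information maximization. In \emph{Advances in Neural Information Processing
Systems} \textbf{16}.

\bibitem[Brown, George and Xu(2008)]{BGX08}
Brown, L. D., George, E. I. and Xu, X. (2008). Admissible predictive density
estimation. \emph{Ann. Statist.} \textbf{36} 1156--1170.

\bibitem[Gangopadhyay and Mukherjee(2019)]{GM19}
Gangopadhyay, U. and Mukherjee, G. (2019). Sparse minimax optimality of Bayes
predictive density estimates from clustered discrete priors. arXiv:1905.09451.
See also: On discrete priors and sparse minimax optimal predictive densities,
\emph{Electron. J. Stat.} \textbf{15} (2021).

\bibitem[George, Liang and Xu(2006)]{GLX06}
George, E. I., Liang, F. and Xu, X. (2006). Improved minimax predictive
densities under Kullback--Leibler loss. \emph{Ann. Statist.} \textbf{34} 78--91.

\bibitem[Komaki(2001)]{Kom01}
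Komaki, F. (2001). A shrinkage predictive distribution for multivariate normal
observables. \emph{Biometrika} \textbf{88} 859--864.

\bibitem[Mukherjee and Johnstone(2015)]{MJ15}
Mukherjee, G. and Johnstone, I. M. (2015). Exact minimax estimation of the
predictive density in sparse Gaussian models. \emph{Ann. Statist.} \textbf{43}
937--961. arXiv:1211.2071.

\bibitem[Mukherjee and Johnstone(2022)]{MJ22}
Mukherjee, G. and Johnstone, I. M. (2022). On minimax optimality of sparse Bayes
predictive density estimates. \emph{Ann. Statist.} \textbf{50}.
arXiv:1707.04380.

\bibitem[Niles-Weed and Zadik(2021)]{NZ21}
Niles-Weed, J. and Zadik, I. (2021). It was ``all'' for ``nothing'': Sharp phase
transitions for noiseless discrete channels. arXiv:2102.12422.

\bibitem[Ro\v{c}kov\'a(2023)]{Roc23}
Ro\v{c}kov\'a, V. (2023). Adaptive Bayesian predictive inference for sparse
high-dimensional regression. arXiv:2309.02369.

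\bibitem[Xu and Raginsky(2020)]{XR20}
Xu, A. and Raginsky, M. (2020). Minimum excess risk in Bayesian learning.
arXiv:2012.14868.

\bibitem[Zhai and Ro\v{c}kov\'a(2026)]{ZR26}
Zhai, P. S. and Ro\v{c}kov\'a, V. (2026). Horseshoe predictive inference.
arXiv:2604.16661.

\end{thebibliography}
\end{document}
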